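\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rec}{rec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The Chv\'atal--Gomory closure of a convex set:\\
  explicit bounds and the unbounded case}
\author{Claude}
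\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Chv\'atal--Gomory closure of a compact convex set is known to be defined
by finitely many cuts. We strengthen this theorem in two ways. We bound the
coefficients of these cuts explicitly, which in fixed dimension gives
polynomial-time optimization over the closure of a compact convex
semialgebraic set. We also remove compactness, and determine exactly for which
closed convex sets finitely many cuts suffice.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Cutting planes obtained by rounding go back to \citet{Gomory} and
\citet{Chvatal}. Let \(K \subseteq \R^n\) be a nonempty closed convex set with
support function \(h_K(c) \coloneqq \sup_{x \in K} cx\). Every \(c \in \Z^n\)
with \(h_K(c) < \infty\) gives a \emph{Chv\'atal--Gomory cut} (CG cut)
\(cx \leq \floor{h_K(c)}\), and the \emph{CG closure} of \(K\) is
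\[
  K' \coloneqq \bigcap_{\substack{c \in \Z^n,\\ h_K(c) < \infty}}
  \set{x \mid cx \leq \floor{h_K(c)}}.
\]
The closure is \emph{finitely generated} if finitely many CG cuts define it,
in which case it is a rational polyhedron. \citet{Schrijver80} proved finite
generation for rational polyhedra and asked about irrational polytopes. After
the cases of ellipsoids \citep{DV} and strictly convex bodies \citep{DDV11},
his question was settled by \citet{DS} and by \citet{DDV14}, who covered all
compact convex sets. \citet{BP} then gave a short proof for compact convex
sets. The most general result we know of is due to \citet{Zhu}: the closure is
finitely generated as soon as finitely many cuts define a subset of \(K\), and
this happens when \(K\) is the sum of a compact convex set and a rational
polyhedral cone. A closely related finiteness theorem, on the lattice points
of an open convex cone, was proved by \citet[Theorem~2.2]{Looijenga}.

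These results leave two questions. The first is how large the required cuts
are. For rational polyhedra this is well understood, and in fixed dimension
the closure can be computed in polynomial time \citep{BE}. The proofs for
general compact convex sets rely on compactness arguments, and to our knowledge
no bound has been given there. The second question, left aside in
\citet{DDV14}, is which unbounded convex sets have a finitely generated
closure. Already the region above a hyperbola lies outside Zhu's class.

\subsection*{Contribution}

We answer both questions. For a compact convex set \(K\),
Theorem~\ref{thm:compact} bounds the cuts needed to define \(K'\) in terms of
the dimension, the radius of \(K\), and a \emph{gap function}, which measures
how narrowly \(K\) can miss a rational polyhedron with small coefficients. The
theorem needs no assumption beyond compactness, and the gap function cannot be
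omitted from it (Remark~\ref{rem:triangle}). If \(K\) is described by
polynomials of degree \(\Delta\) and bit size \(\sigma\), then cuts of bit size
\(\sigma \Delta^{O(n^2)}\) suffice, and in fixed dimension one can optimize
exactly over \(K'\) in polynomial time (Corollary~\ref{cor:semialgebraic}).

For a closed convex set \(K\) without lines and with \(K' \neq \emptyset\),
Theorem~\ref{thm:closed} shows that \(K'\) is finitely generated if and only if
the linear functions bounded above on \(K\) form a rational polyhedral cone and
every rational asymptote of \(K\) is removed by a CG cut. If \(K'\) meets the
relative interior of \(K\), the same condition characterizes when \(K'\) is a
rational polyhedron. Sets containing lines and empty closures are dealt with in
Remarks~\ref{rem:lines} and~\ref{rem:empty}. The first half of the condition
also appears, under the name thinness, in the criterion of \citet{DM} for the
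polyhedrality of the integer hull.

The argument has three parts.
\begin{enumerate}
\item \emph{Descent:} A cut that is not a conic combination of shorter ones
  gives rise to a lattice-free convex set. By the flatness theorem, it then
  lies close to a rational subspace of small determinant. Repeating this in
  ever smaller subspaces bounds the cut. See Lemma~\ref{lem:descent}.

  Recursion on flat directions is the method of \citet{Lenstra}. Here it
  replaces both Kronecker's theorem and the induction over faces.

\item \emph{Lifting:} For an unbounded face \(F\) the identity
  \(K' \cap F = F'\), which drives the proofs of \citet{DDV14} and \citet{BP},
  can fail. The cuts of \(F\) that strictly decrease along all its rays can
  still be lifted to \(K\), and they suffice to remove any bounded excess over
  \(K\). See Lemmas~\ref{lem:lifting} and~\ref{lem:capping}, which adapt the
  homogeneity lemma and the covering argument of \citet{BP}.

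\item \emph{Projection:} Far from the origin, the closure is governed by the
  projections of \(K\) along the extreme rays of its recession cone. This gives
  an induction on the ambient dimension, in which asymptotes are the only
  obstruction. See Lemma~\ref{lem:projection}.
\end{enumerate}
The first part proves Theorem~\ref{thm:compact}. The other two, together with
a lemma of \citet{Zhu}, prove Theorem~\ref{thm:closed}.

\section{Preliminaries}
\label{sec:preliminaries}

Norms are Euclidean, and \(m \coloneqq n+1\). We abbreviate
\(\set{x \mid ax \leq b}\) to \(\set{ax \leq b}\). For standard facts on convex
sets, polyhedra and lattices we refer to \citet{Rockafellar},
\citet{Schrijver86} and \citet{Barvinok}.

For a rational subspace \(V \subseteq \R^m\) let
\(\Lambda_V \coloneqq V \cap \Z^m\), and let \(\Lambda_V^* \subseteq V\) be the
dual lattice. We write \(\det V\) for the determinant of \(\Lambda_V\), with
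\(\det \set{0} = 1\). Always \(\det V \geq 1\), and for a primitive vector
\(a \in \Lambda_V^*\) we have
\begin{equation}
  \label{eq:det}
  \det (V \cap a^\perp) = \norm{a} \det V.
\end{equation}
Nonzero integer vectors have norm at least \(1\), so by Minkowski's second
theorem \(V\) has a vector space basis consisting of integer vectors of norm at
most \(m^{m/2} \det V\). We need two further results on lattices. The first is
Khinchine's flatness theorem.

\begin{lem}[Flatness; {\citealp{KL}}]
  \label{lem:flatness}
  There is a constant \(\omega = O(m^2)\), \(\omega \geq 1\), with the
  following property. Let \(V \neq \set{0}\) be a rational subspace of \(\R^m\)
  and \(z \in \Z^m\). Let \(O\) be a nonempty bounded convex set that is open
  in \(z + V\) and contains no integer point. Then some primitive
  \(a \in \Lambda_V^*\) satisfies \(\abs{a(y - y')} \leq \omega\) for all
  \(y, y' \in \cl O\).
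\end{lem}

The second is a form of Kronecker's theorem, used only for unbounded sets.

\begin{lem}[{\citealp{BP}}]
  \label{lem:kronecker}
  Let \(u \in \R^m\) and \(t_0, \varepsilon > 0\). There are finitely many
  \(a_i \in \Z^m\) and \(t_i > t_0\) such that the vectors \(a_i - t_i u\) have
  norm less than \(\varepsilon\) and contain \(0\) in their convex hull.
\begin{proof}
The case \(u = 0\) is trivial. Otherwise, by \citet[Lemma~2]{BP}, the set
\(\set{a - tu \mid a \in \Z^m,\ t > t_0}\) contains a dense subset of a linear
subspace. Take points of this subset close to the vertices of a small simplex
that is full dimensional in the subspace and centered at \(0\).
\end{proof}
\end{lem}

From now on \(K \subseteq \R^n\) is a nonempty closed convex set. We denote its
recession cone and its \emph{barrier cone} by
\[
  C \coloneqq \rec K, \qquad D \coloneqq \set{c \mid h_K(c) < \infty}.
\]
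The closure of \(D\) is the polar cone \(C^\circ\). The set \(K\) is
\emph{line-free} if it contains no line, or equivalently, if \(D\) is full
dimensional. In this case we call \(c\) \emph{coercive} for \(K\) if
\(cr < 0\) for all nonzero \(r \in C\), and we call a CG cut coercive if its
normal is. The coercive vectors form the interior of \(D\), where \(h_K\) is
continuous. For coercive \(c\), all the sets \(K \cap \set{cx \geq \delta}\)
are compact, so \(h_K(c)\) is attained. If \(K\) is compact, then every vector
is coercive, including \(0\).

For a rational subspace \(V \subseteq \R^n\), fix a linear map
\(p_V \colon \R^n \to \R^k\) with kernel \(V\) and \(p_V(\Z^n) = \Z^k\), and let
\(K/V \coloneqq \cl p_V(K)\). Composition with \(p_V\) identifies the barrier
cone of \(K/V\) with \(D \cap V^\perp\). It identifies the CG cuts of \(K/V\)
with those CG cuts of \(K\) whose normal is orthogonal to \(V\).

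\begin{rem}
  \label{rem:lines}
  For \(V = (D \cap \Z^n)^\perp\) the set \(K/V\) is line-free and has the same
  CG cuts as \(K\), so that \(K' = p_V^{-1}((K/V)')\). Hence nothing is lost by
  considering only line-free sets.
\end{rem}

\begin{lem}
  \label{lem:shift}
  Let \(K\) be line-free.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item We have \(K' \subseteq K\). If \(K' \neq \emptyset\), then
    \(\rec K' = C\).
  \item Let \(V\) be spanned by integer vectors \(r_1, \dots, r_k \in C\). If
    \(x \in K + V\) satisfies all CG cuts with normal in \(V^\perp\), then
    \(x \in K' + V\).
  \end{enumerate}
\begin{proof}
(a) For \(x \notin K\) there is a \(c \in D\) with \(cx > h_K(c)\). Adding a
small coercive vector, we may assume that \(c\) is coercive. By continuity and
scaling we may then assume that \(c\) is integral, so \(x \notin K'\). The
second claim follows because all normals of CG cuts lie in \(C^\circ\).

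(b) Choose \(x_1 \in K \cap (x + V)\), put \(r \coloneqq r_1 + \dots + r_k\),
and let \(c \in D \cap \Z^n\). If \(c \in V^\perp\), then
\(c(x_1 + r) = cx \leq \floor{h_K(c)}\). Otherwise the integers \(cr_i\) are
nonpositive and not all zero, so
\(c(x_1 + r) \leq h_K(c) - 1 \leq \floor{h_K(c)}\). Thus \(x_1 + r \in K'\).
\end{proof}
\end{lem}

\section{Descent}
\label{sec:descent}

In this section and the next, \(K\) is compact, \(n \geq 1\), and
\(R \coloneqq 1 + \max_{x \in K} \norm{x}\). We regard a vector
\(y = (c,d) \in \R^m\) as the affine function \(y(x) \coloneqq cx - d\), and
put
\[
  \varphi(y) \coloneqq \max_{x \in K} y(x),
  \qquad
  S \coloneqq \set{y \in \Z^m \mid \varphi(y) < 1}.
\]
The function \(\varphi\) is sublinear, and \(\abs{y(x)} \leq R \norm{y}\) for
\(x \in K\). An integer vector \((c,d)\) lies in \(S\) exactly when
\(d \geq \floor{h_K(c)}\). Hence \(K'\) is defined by the inequalities
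\(y(x) \leq 0\) with \(y \in S\).

For \(H \geq 1\) we define the \emph{gap} of \(K\) at height \(H\) as
\[
  \gamma_K(H) \coloneqq \min_{\mathcal{Y}} \; \min_{x \in K} \;
  \max_{y \in \mathcal{Y}} y(x).
\]
Here \(\mathcal{Y}\) runs over all sets of integer vectors of norm at most
\(H\) for which the system \(y(x) \leq 0\), \(y \in \mathcal{Y}\), has no
solution in \(K\). There are finitely many such systems, and \(1 \leq 0\) is
one of them. Since \(K\) is compact, it follows that
\(0 < \gamma_K(H) \leq 1\). Clearly \(\gamma_K\) is nonincreasing.

The gap enters only through the next lemma. It says that if a rational affine
subspace of small height meets \(\set{\varphi < 1}\) at all, then it does so
near the origin and with room to spare.

\begin{lem}[Deep point]
  \label{lem:deep}
  Let \(H \geq 1\) and \(0 < \gamma \leq \gamma_K(H+1)\). Let
  \(y_1, v_1, \dots, v_j \in \Z^m\) have norm at most \(H\), and let \(V\) be
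  the span of the \(v_i\). If \(y_1 + V\) contains a point \(z\) with
  \(\varphi(z) < 1\), then it contains a point \(y_0\) with
  \[
    \varphi(y_0) \leq 1 - \gamma/3
    \qquad \text{and} \qquad
    \norm{y_0} \leq 3 R H^2 / \gamma.
  \]
\begin{proof}
Consider the system consisting of \(1 - y_1(x) \leq 0\) and
\(\pm v_i(x) \leq 0\) for all \(i\). Its coefficient vectors are integral of
norm at most \(H + 1\). It has no solution \(x \in K\), as a solution would
satisfy \(z(x) = y_1(x) \geq 1\). So at every point of \(K\) one of the
left-hand sides is at least \(\gamma\). By the minimax theorem, a fixed convex
combination of the left-hand sides is at least \(\gamma\) on all of \(K\). In
other words, there are \(\mu \in [0,1]\) and \(v \in V\) with
\(\norm{v} \leq H\) such that
\[
  \mu y_1(x) + v(x) \leq \mu - \gamma \qquad \text{for all } x \in K.
\]
Let \(\mu_0 \coloneqq \gamma / (2RH) \leq 1/2\). On \(K\) we have
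\(\mu_0 y_1(x) \leq \gamma/2\), and therefore
\[
  (\mu + \mu_0) y_1(x) + v(x) \leq \mu - \gamma/2
  \leq (\mu + \mu_0) - \gamma/2.
\]
Put \(y_0 \coloneqq y_1 + v/(\mu + \mu_0)\). From \(\mu + \mu_0 \leq 3/2\) we
get \(\varphi(y_0) \leq 1 - \gamma/3\). Moreover,
\(\norm{y_0} \leq H + H/\mu_0 \leq 3RH^2/\gamma\).
\end{proof}
\end{lem}

Call \(z \in S\) \emph{irreducible} if it does not lie in the convex cone
generated by the elements of \(S\) of norm less than \(\norm{z}\). With
\(\omega\) from Lemma~\ref{lem:flatness}, we fix the constant
\begin{equation}
  \label{eq:kappa}
  \kappa \coloneqq 9 \omega m^{2m},
\end{equation}
which depends only on \(n\).

\begin{lem}[Descent]
  \label{lem:descent}
  Let \(z \in S\) be irreducible and \(T \geq 1\). Let \(V \neq \set{0}\) be a
  rational subspace of \(\R^m\) with \(\det V \leq T\) and
  \(\dist(z, V) \leq T\). Then there is a rational subspace \(W \subsetneq V\)
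  with \(\det W \leq T^*\) and \(\dist(z, W) \leq T^*\), where
  \[
    T^* \coloneqq \frac{\kappa R^2 T^3}{\gamma_K(\kappa T)}.
  \]
\begin{proof}
Let \(H \coloneqq m^m T\), \(\gamma \coloneqq \gamma_K(\kappa T)\) and
\(Y \coloneqq 3RH^2/\gamma\). Then \(T^* = 3 \omega R T Y\), and
\(\gamma \leq \gamma_K(H+1)\) because \(H + 1 \leq \kappa T\). If
\(\norm{z} \leq Y + 1\), we can take \(W = \set{0}\). So assume
\(\norm{z} > Y + 1\).

Choose a basis \(v_1, \dots, v_j\) of \(V\) consisting of integer vectors of
norm at most \(m^{m/2} T\). Write the orthogonal projection of \(z\) to \(V\)
in this basis, round the coefficients to the nearest integers, and subtract the
resulting vector from \(z\). This gives an integer point \(y_1 \in z + V\) with
\(\norm{y_1} \leq T + (m/2) m^{m/2} T \leq H\). By Lemma~\ref{lem:deep} there
is a point \(y_0 \in z + V\) with \(\varphi(y_0) \leq 1 - \gamma/3\) and
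\(\norm{y_0} \leq Y\). Let \(w \coloneqq z - y_0 \in V\).

As \(z\) is irreducible, Farkas' lemma gives a linear function \(\ell\) on
\(\R^m\) that is negative at \(z\) and nonnegative on all shorter elements of
\(S\). Consequently, the bounded open convex set
\[
  \Omega \coloneqq
  \set{y \in \R^m \mid \varphi(y) < 1,\ \ell(y) < 0,\ \norm{y} < \norm{z}}
\]
contains no integer point. We intersect \(\Omega\) with \(z + V\) or with
\(V\), according to the sign of \(\ell(y_0)\). To treat both cases together we
define two points \(b\) and \(q\).
\begin{itemize}
\item If \(\ell(y_0) < 0\), let \(b \coloneqq y_0\) and \(q \coloneqq z\). Here
  \(b \in \Omega\).
\item If \(\ell(y_0) \geq 0\), let \(b \coloneqq 0\) and
  \(q \coloneqq w/(2RY)\). Here \(q \in \Omega\), because \(\ell(w) < 0\),
  \(\varphi(w) \leq \varphi(z) + R \norm{y_0} < 2RY\), and
  \(\norm{w} < 2 \norm{z}\).
\end{itemize}
In both cases \(b + V\) contains an integer point, and
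\(O \coloneqq \Omega \cap (b + V)\) is nonempty. By convexity, \(\cl O\) then
contains every point of \(b + V\) that satisfies the three inequalities
defining \(\Omega\) weakly. In particular it contains \(b\) and \(q\). Since
\(\varphi(b) \leq 1 - \gamma/3\), \(\ell(b) \leq 0\) and \(\norm{b} \leq Y\),
it also contains the half-ball
\[
  \set{b + v \mid v \in V,\ \norm{v} \leq \rho,\ \ell(v) \leq 0},
  \qquad \text{where } \rho \coloneqq \gamma/(3R).
\]

Let \(a \in \Lambda_V^*\) be the primitive vector provided by
Lemma~\ref{lem:flatness} for \(O\). One of the two points
\(b \pm \rho a/\norm{a}\) lies in the half-ball, so
\(\rho \norm{a} \leq \omega\). Furthermore \(\abs{a(q - b)} \leq \omega\), and
\(q - b\) is either \(w\) or \(w/(2RY)\). Thus
\[
  \norm{a} \leq 3 \omega R/\gamma
  \qquad \text{and} \qquad
  \abs{aw} \leq 2 \omega R Y.
\]
Let \(W \coloneqq V \cap a^\perp\). By \eqref{eq:det} we have
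\(\det W \leq 3 \omega R T/\gamma \leq T^*\). By \eqref{eq:det} and
\(\det W \geq 1\) we also have \(1/\norm{a} \leq T\). As \(w \in V\), we
conclude that
\[
  \dist(z, W) \leq \norm{y_0} + \dist(w, W)
  = \norm{y_0} + \frac{\abs{aw}}{\norm{a}}
  \leq Y + 2 \omega R T Y \leq T^*.
  \qedhere
\]
\end{proof}
\end{lem}

\section{The CG closure of a compact convex set}
\label{sec:compact}

Iterating the descent gives our first main result.

\begin{thm}
  \label{thm:compact}
  Let \(K \subseteq \R^n\) be a nonempty compact convex set, let
  \(R = 1 + \max_{x \in K} \norm{x}\), and let \(\kappa\) be as in
  \eqref{eq:kappa}. Define
  \[
    T_0 \coloneqq 1, \qquad
    T_{j+1} \coloneqq \frac{\kappa R^2 T_j^3}{\gamma_K(\kappa T_j)}.
  \]
  Then \(K'\) is a rational polytope, defined by the CG cuts with
  \(\norm{c} \leq T_{n+1}\). If \(\beta \geq 1\) and \(\tau \geq 0\) are such
  that \(\gamma_K(H) \geq (\beta H)^{-\tau}\) for all \(H \geq 1\), then
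  \[
    T_{n+1} \leq (\kappa R \beta)^{(\tau + 3)^{n+1}}.
  \]
\begin{proof}
Let \(z \in S\) be irreducible. The subspace \(V = \R^m\) satisfies the
hypotheses of Lemma~\ref{lem:descent} with \(T = T_0\). Each application of the
lemma lowers the dimension and replaces \(T_j\) by \(T_{j+1} \geq T_j\). After
at most \(n + 1\) applications we reach \(\set{0}\), and so
\(\norm{z} \leq T_{n+1}\).

By induction on the norm, every element of \(S\) is a conic combination of
irreducible ones. Hence \(K'\) is defined by the inequalities \(cx \leq d\)
with \((c,d)\) irreducible, each of which follows from the CG cut with normal
\(c\). Since \(K' \subseteq K\), it is a rational polytope.

For the last claim let \(B \coloneqq \kappa R \beta\). Then
\(T_{j+1} \leq B^{\tau + 2} T_j^{\tau + 3}\), that is,
\(B T_{j+1} \leq (B T_j)^{\tau + 3}\).
\end{proof}
\end{thm}

\begin{rem}
  \label{rem:triangle}
  There is no bound in terms of \(n\) and \(R\) alone. Let
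  \(K = \conv \set{(0,0), (0,1), (2,\varepsilon)}\) with
  \(0 < \varepsilon < 1\), and let \(c \in \Z^2\). If \(c_1 \geq 1\), then
  \(c_1 + c_2 \varepsilon \leq h_K(c) - 1\). If \(c_1 \leq 0\), then
  \(c_1 + c_2 \varepsilon \leq \max(0, c_2) \leq \floor{h_K(c)}\). Hence
  \((1, \varepsilon) \in K'\), whereas \((1,0) \notin K\). Every description of
  \(K'\) by integer inequalities contains one that separates these two points,
  and such an inequality has \(\abs{c_2} \geq 1/\varepsilon\).
\end{rem}

For semialgebraic sets the gap is easy to estimate. The following corollary
applies, for example, to rational ellipsoids and to bounded spectrahedra with
rational data.

\begin{cor}
  \label{cor:semialgebraic}
  Let a nonempty compact convex set \(K \subseteq \R^n\) be given by a Boolean
  combination of polynomial inequalities of degree at most \(\Delta \geq 2\),
  with integer coefficients of bit size at most \(\sigma\). Then \(K'\) is
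  defined by CG cuts with coefficients of bit size \(\sigma \Delta^{O(n^2)}\).
  For fixed \(n\), one can maximize a rational linear function over \(K'\)
  exactly, or decide that \(K' = \emptyset\), in time polynomial in \(\Delta\)
  and the length of the input.
\begin{proof}
We use quantifier elimination in the following form
\citep[Theorem~14.16]{BPR}. Suppose that a subset of \(\R\) is defined by an
existential formula with \(n\) quantified variables, whose polynomials have
degree at most \(\Delta\) and integer coefficients of bit size at most
\(\sigma'\). Then it has a quantifier-free description by integer polynomials
of degree \(\Delta^{O(n)}\) and bit size \(\sigma' \Delta^{O(n)}\). Each
boundary point \(t\) of the set is a root of a nonzero polynomial among these.
So by Cauchy's root bound, either \(t = 0\) or
\(\bigl|\log_2 \abs{t}\bigr| \leq \sigma' \Delta^{O(n)}\).

Applied to \(\{t \mid \exists x \in K \colon \norm{x}^2 \geq t\}\), this gives
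\(\log_2 R \leq \sigma \Delta^{O(n)}\). Applied to the sets
\(\{t \mid \exists x \in K \colon y(x) \leq t \text{ for all } y \in
\mathcal{Y}\}\), with \(\mathcal{Y}\) as in the definition of the gap, it gives
\(\gamma_K(H) \geq (2^{\sigma+1} H)^{-\tau}\) with \(\tau = \Delta^{O(n)}\). As
\(\log \kappa = O(m \log m)\) and \(\abs{h_K(c)} \leq R \norm{c}\), the first
claim follows from Theorem~\ref{thm:compact}.

Now fix \(n\). By the first claim we can compute an integer \(N\) of polynomial
bit size such that the \(y \in S\) with \(\norm{y} \leq N\) define \(K'\). A
rational point \(\bar{x}\) lies outside \(K'\) if and only if the convex set
\[
  \set{y \in \R^m \mid \norm{y}^2 \leq N^2,\ y(\bar{x}) > 0,\
    \forall x \, (x \in K \Rightarrow y(x) < 1)}
\]
contains an integer point, and any such point is a separating inequality. For a
convex set given by a first-order formula with a fixed number of free and
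quantified variables, the algorithm of \citet{KP} finds an integer point, or
reports that there is none, in time polynomial in the degree and the length of
the formula. Thus \(K'\) is a polyhedron of polynomial facet complexity with a
polynomial-time separation algorithm. Optimization over such a polyhedron takes
polynomial time by \citet[Theorem~6.4.9]{GLS}.
\end{proof}
\end{cor}

\section{Lifting}
\label{sec:lifting}

We turn to sets that may be unbounded. Throughout this section \(K\) is
line-free.

\begin{rem}
  \label{rem:homogeneity}
  Not every cut of an unbounded face can be lifted. For \(\theta \in \R\) let
  \[
    K_\theta \coloneqq \set{x \in \R^3 \mid x_1 \geq 0,\
      0 \leq x_3 \leq 1/2,\ x_2 \geq \theta - \sqrt{x_1 x_3}}.
  \]
  The face \(F = K_{1/2} \cap \set{x_3 = 0}\) has the CG cut \(x_2 \geq 1\).
  However, every CG cut of \(K_{1/2}\) with \(c_1 = 0\) also has \(c_2 = 0\),
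  and therefore holds at \((0, 1/2, 0)\). By Lemma~\ref{lem:shift}(b) with
  \(V = \R e_1\), the closure \(K_{1/2}'\) contains a point \((t, 1/2, 0)\).
  Hence \(K_{1/2}' \cap F \neq F'\).
\end{rem}

Coercive cuts do lift. For compact faces, the next statement is the homogeneity
lemma of \citet{BP}, and we use Kronecker's theorem in the same way as they do.

\begin{lem}[Lifting]
  \label{lem:lifting}
  Let \(\pi \in D\) and \(\pi_0 = h_K(\pi)\), and suppose that the face
  \(F = K \cap \set{\pi x = \pi_0}\) is nonempty. Let \(c \in \Z^n\) be coercive
  for \(F\), and let \(d = \floor{h_F(c)}\). Then for some \(\alpha > 0\),
  finitely many coercive CG cuts of \(K\) imply
  \[
    (c + \alpha \pi) x \leq d + \alpha \pi_0.
  \]
\begin{proof}
We have \(\pi r \leq 0\) on \(C\), and \(\rec F = C \cap \pi^\perp\). Hence the
compact sets \(\set{r \in C \mid \norm{r} = 1,\ (c + t\pi) r \geq 0}\) shrink
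as \(t\) grows and have empty intersection. So \(c + t\pi\) is coercive for
\(K\) for all large \(t\). For these \(t\) the sets
\[
  \set{x \in K \mid cx + t(\pi x - \pi_0) \geq d + 1}
\]
are compact, and they also shrink as \(t\) grows. A point common to all of them
would lie in \(F\) and satisfy \(cx \geq d + 1 > h_F(c)\). Thus one of them is
empty, and there is a \(t_0 > 0\) such that \(c + t_0 \pi\) is coercive and
\(h_K(c + t_0 \pi) < d + t_0 \pi_0 + 1\).

Put \(z \coloneqq (c,d)\) and \(u \coloneqq (\pi, \pi_0)\). We have shown that
\(z + t_0 u\) lies in the open set
\[
  U \coloneqq \set{(c', d') \in \R^m \mid c' \text{ is coercive for } K,\
    h_K(c') < d' + 1}.
\]
Let \(U\) contain the ball of radius \(\varepsilon > 0\) around \(z + t_0 u\).
Lemma~\ref{lem:kronecker} gives \(a_i \in \Z^m\), \(t_i > t_0\) and convex
weights \(\lambda_i\) with \(\norm{a_i - t_i u} < \varepsilon\) and
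\(\sum_i \lambda_i (a_i - t_i u) = 0\). Since \(h_K\) is sublinear,
\(U + tu \subseteq U\) for \(t \geq 0\). Therefore the integer points
\[
  z + a_i = \bigl(z + t_0 u + (a_i - t_i u)\bigr) + (t_i - t_0) u
\]
lie in \(U\). For an integer point \((c', d') \in U\), the inequality
\(c'x \leq d'\) follows from the coercive CG cut with normal \(c'\). It remains
to note that \(\sum_i \lambda_i (z + a_i) = z + \alpha u\) with
\(\alpha \coloneqq \sum_i \lambda_i t_i > 0\).
\end{proof}
\end{lem}

Although the other cuts of a face are lost, we can do without them once the
part to be removed is bounded.

\begin{lem}[Capping]
  \label{lem:capping}
  Let \(P\) be a polyhedron with \(\rec P = C\) such that \(P \setminus K\) is
  bounded. Then adding finitely many coercive CG cuts of \(K\) to \(P\) yields
  a subset of \(K\).
\begin{proof}
We use induction on \(\dim K\). Adding cuts to \(P\) preserves the hypotheses
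unless the result is empty, in which case we are done. We say that \(P\)
\emph{respects} a vector \(\pi \in C^\circ\) if \(\pi x \leq h_K(\pi)\) on
\(P\).

First we show that finitely many coercive cuts make \(P\) respect any given
\(\pi \in C^\circ\). If \(\pi\) is coercive, then its face is nonempty and
compact, and we apply Lemma~\ref{lem:lifting} with \(c = 0\). If not, there is
a nonzero \(r \in C\) with \(\pi r = 0\). As \(P \setminus K\) is bounded,
\begin{equation}
  \label{eq:slide}
  x + tr \in K \qquad \text{for each } x \in P \text{ and all large } t,
\end{equation}
so \(P\) already respects \(\pi\).

Let \(E\) be the linear space parallel to \(\aff K\). Applying the previous
paragraph to a basis of \(E^\perp\) and its negatives, we may assume
\(P \subseteq \aff K\). This settles the case \(\dim K = 0\). In general,
consider the compact set
\(\Sigma \coloneqq \set{\pi \in C^\circ \cap E \mid \norm{\pi} = 1}\).

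Fix \(\pi \in \Sigma\) and put \(\pi_0 \coloneqq h_K(\pi)\), which may be
infinite. Add cuts so that \(P\) respects \(\pi\). Suppose that
\(P_0 \coloneqq P \cap \set{\pi x = \pi_0}\) is nonempty. Then the face
\(F \coloneqq K \cap \set{\pi x = \pi_0}\) is nonempty as well: this is clear
for coercive \(\pi\), and follows from \eqref{eq:slide} otherwise. We have
\(\dim F < \dim K\), as \(\pi\) is a nonzero vector of \(E\). Moreover,
\(\rec P_0 = C \cap \pi^\perp = \rec F\), and
\(P_0 \setminus F \subseteq P \setminus K\) is bounded. By induction, adding
finitely many coercive cuts of \(F\) to \(P_0\) yields a subset of \(F\). Lift
these cuts by Lemma~\ref{lem:lifting}; on the hyperplane \(\pi x = \pi_0\) the
lifted inequalities agree with the original ones. Thus, whether or not \(P_0\)
is empty, finitely many coercive cuts of \(K\) turn \(P\) into a polyhedron
\(P_\pi\) all of whose points either lie in \(K\) or satisfy
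\(\pi x < h_K(\pi)\).

We claim that \(P_\pi\) respects all \(\pi' \in \Sigma\) near \(\pi\). Since
\(C\) is pointed and \(\pi' \in C^\circ\), it suffices to check each of the
finitely many vertices \(v\) of \(P_\pi\). If \(v \in K\), there is nothing to
prove. Otherwise \(\pi v < \pi x_v\) for some \(x_v \in K\), and so
\(\pi' v < \pi' x_v \leq h_K(\pi')\) for \(\pi'\) near \(\pi\).

By compactness of \(\Sigma\), the intersection of finitely many \(P_\pi\)
respects all of \(\Sigma\). This intersection lies in \(\aff K\), and every
point \(x \in \aff K \setminus K\) satisfies \(\pi x > h_K(\pi)\) for some
\(\pi \in \Sigma\). Hence it is a subset of \(K\).
\end{proof}
\end{lem}

Once we are inside \(K\), an argument of \citet{Zhu} takes over. We include it
for completeness.

\begin{lem}[{\citealp{Zhu}}]
  \label{lem:inside}
  If finitely many CG cuts define a polyhedron \(P \subseteq K\), then \(K'\)
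  is finitely generated.
\begin{proof}
Consider the \(c \in D \cap \Z^n\) whose cut is not valid for \(P\). Such a
\(c\) is maximized over \(P\) at a vertex \(v\), and
\(\floor{h_K(c)} < cv \leq h_K(c)\). So its cut reads \(cx \leq cv - f\), where
\(f\) is the fractional part of \(cv\). Group the vectors \(c\) by the pair
\((v, f)\). As the vertices are rational, there are finitely many groups.

Fix one group, and let \(N_v\) be the normal cone of \(P\) at \(v\). By
Gordan's lemma the monoid \(N_v \cap \Z^n\) has finitely many generators. Write
each member of the group as a nonnegative integer combination of them, and
apply Dickson's lemma to the coefficient vectors. This gives finitely many
members \(c^*\) such that every member \(c\) satisfies \(c - c^* \in N_v\) for
one of them. If \(x \in P\) satisfies the cut of this \(c^*\), then
\[
  cx = c^* x + (c - c^*) x \leq (c^* v - f) + (c - c^*) v = cv - f.
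\]
Hence the cuts defining \(P\), together with those of the \(c^*\) from all
groups, define \(K'\).
\end{proof}
\end{lem}

\section{The CG closure of a closed convex set}
\label{sec:closed}

Suppose that the barrier cone \(D\) is a rational polyhedral cone. Then so is
\(C = D^\circ\). By an \emph{asymptote} of \(K\) we mean an affine subspace
\(x + V\), where \(V\) is the linear span of a face of \(C\), that is disjoint
from \(K\) but has distance zero from it. Equivalently,
\(x \in \cl(K + V) \setminus (K + V)\). The asymptote is \emph{rational} if it
contains a rational point. It is \emph{cut off} if all its points violate one
and the same CG cut, that is, if \(x\) violates a CG cut with normal in
\(V^\perp\). Our second main result is the following.

\begin{thm}
  \label{thm:closed}
  For a nonempty line-free closed convex set \(K \subseteq \R^n\), consider the
  statements:
  \begin{enumerate}[label=\textup{(\roman*)}]
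  \item The barrier cone of \(K\) is a rational polyhedral cone, and every
    rational asymptote of \(K\) is cut off.
  \item The closure \(K'\) is finitely generated.
  \item The closure \(K'\) is a rational polyhedron.
  \end{enumerate}
  Then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies
  \textup{(iii)}. If \(K' \neq \emptyset\), then \textup{(i)} and \textup{(ii)}
  are equivalent. If \(K'\) meets the relative interior of \(K\), then all
  three are equivalent.
\end{thm}

The implication from (i) to (ii) is proved by induction on \(n\). The next
lemma supplies the inductive step.

\begin{lem}[Projection]
  \label{lem:projection}
  Assume that \textup{(i)} implies \textup{(ii)} in dimension \(n - 1\), and
  let \(K \subseteq \R^n\) be line-free and satisfy \textup{(i)}. Then finitely
  many CG cuts of \(K\) define a polyhedron \(P\) such that either
  \(P = \emptyset\), or \(\rec P = C\) and \(P \setminus K\) is bounded.
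\begin{proof}
Let \(r_1, \dots, r_k\) be integer vectors generating the extreme rays of the
pointed cone \(C\), with \(k = 0\) if \(K\) is compact. Fix \(r = r_j\), and
write \(p \coloneqq p_{\R r}\) and \(L \coloneqq K/\R r \subseteq \R^{n-1}\).

We check that \(L\) satisfies (i). Its barrier cone is the facet
\(D \cap r^\perp\) of \(D\), a rational polyhedral cone of dimension \(n - 1\).
Hence \(L\) is line-free, and by polarity its recession cone is \(p(C)\). The
faces of \(p(C)\) are the images of the faces of \(C\) containing \(r\). As
\(p(K)\) is a dense subset of \(L\), the preimage of a rational asymptote of
\(L\) is therefore a rational asymptote of \(K\). This preimage is cut off by a
CG cut whose normal is orthogonal to \(r\), which is a CG cut of \(L\).

By assumption \(L'\) is thus finitely generated, so finitely many CG cuts of
\(K\) define the rational polyhedron \(P_j \coloneqq p^{-1}(L')\). By
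Lemma~\ref{lem:shift}(a) we have
\(P_j \subseteq p^{-1}(L) = \cl(K + \R r)\). A rational point \(x \in P_j\)
satisfies all CG cuts with normal orthogonal to \(r\). By (i) the line
\(x + \R r\) is not an asymptote, and so \(x \in K + \R r\). Since a rational
polyhedron is the convex hull of its rational points, we obtain
\begin{equation}
  \label{eq:cylinder}
  P_j \subseteq K + \R r_j.
\end{equation}

Let \(P\) be the intersection of \(P_1, \dots, P_k\) and of the CG cuts
belonging to finitely many integer generators of \(D\). Suppose
\(P \neq \emptyset\). Then \(\rec P = D^\circ = C\), so \(P = Q + C\) for a
polytope \(Q \subseteq P\). By \eqref{eq:cylinder} and \(r_j \in C\), there is a
\(t > 0\) with \(v + t r_j \in K\) for all vertices \(v\) of \(Q\) and all
\(j\). Hence \(q + s r_j \in K\) for all \(q \in Q\), all \(s \geq t\) and all
\(j\). Every point of \(P\) has the form \(q + \sum_j \mu_j r_j\) with
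\(q \in Q\) and \(\mu_j \geq 0\). If \(s \coloneqq \sum_j \mu_j \geq t\), then
this point is a convex combination of the \(q + s r_j\), and so lies in \(K\).
The remaining points form a bounded set.
\end{proof}
\end{lem}

It remains to combine the lemmas and to prove the converse implications.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
That (i) implies (ii) is trivial for \(n = 0\). For \(n \geq 1\), take the
polyhedron \(P\) given by Lemma~\ref{lem:projection} and the induction
hypothesis. If it is empty, we are done. Otherwise Lemma~\ref{lem:capping}
shows that finitely many CG cuts define a subset of \(K\), and
Lemma~\ref{lem:inside} gives (ii). Clearly (ii) implies (iii).

Next suppose that \(K' \neq \emptyset\) is defined by finitely many CG cuts
with normals \(c_i \in D \cap \Z^n\). Every vector of \(D\) is bounded above on
\(K' \subseteq K\), and hence is a conic combination of the \(c_i\) by linear
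programming duality. So \(D\) is the cone generated by the \(c_i\). Let \(V\)
be the span of a face of \(C\), let \(r\) lie in the relative interior of this
face, and let \(x\) satisfy all CG cuts with normal in \(V^\perp\). Each \(c_i\)
either lies in \(V^\perp\) or has \(c_i r < 0\). Thus
\(x + tr \in K' \subseteq K\) for large \(t\), and \(x + V\) is not an
asymptote. This proves (i).

Finally, suppose that \(K'\) is a rational polyhedron containing a point
\(x_0\) of the relative interior of \(K\). By Lemma~\ref{lem:shift}(a), the
cone \(C = \rec K'\) is rational polyhedral. Let \(V\) be the span of a face of
\(C\), and put \(M \coloneqq \cl(K + V)\). We claim that
\begin{equation}
  \label{eq:claim}
  \text{every \(x \in M\) satisfying all CG cuts with normal in \(V^\perp\)
    lies in \(K' + V\).}
\end{equation}
Indeed, \(x_0\) lies in the relative interior of \(K + V\), so the half-open
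segment \([x_0, x)\) is contained in \(K + V\). Its points satisfy the cuts in
question, and hence lie in \(K' + V\) by Lemma~\ref{lem:shift}(b). As
\(K' + V\) is a polyhedron, it is closed, and \eqref{eq:claim} follows. Since
\(K' + V \subseteq K + V\), we see that every asymptote is cut off.

To obtain (i), we still have to show \(C^\circ \subseteq D\). Let
\(\pi \in C^\circ\), and let \(V\) be the span of the face
\(C \cap \pi^\perp\). Let \(s\) be a recession direction of \(M\). Every
\(c \in D \cap V^\perp\) is bounded above on \(M\), so \(cs \leq 0\). Hence
\eqref{eq:claim} applies to all points of the ray \(x_0 + \R_{\geq 0} s\), and
we get \(s \in \rec(K' + V) = C + V\). If in addition
\(s \in V^\perp \setminus \set{0}\), then \(s = r + v\) with
\(r \in C \setminus V\) and \(v \in V\), so \(\pi s = \pi r < 0\). Thus
\(M \cap V^\perp\) is line-free, and \(\pi\) is coercive for it. Therefore
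\(\pi\) is bounded above on \((M \cap V^\perp) + V = M \supseteq K\), that is,
\(\pi \in D\).
\end{proof}

\begin{rem}
  \label{rem:empty}
  The case \(K' = \emptyset\) reduces to compact sets. Let \(W\) be the span of
  all \(c \in \Z^n\) with \(\pm c \in D\), so that \(K/W^\perp\) is compact. Then
  finitely many CG cuts of \(K\) have empty intersection if and only if
  \((K/W^\perp)' = \emptyset\). One direction is Theorem~\ref{thm:compact}. For
  the other, Farkas' lemma gives an infeasible subsystem whose normals satisfy
  \(\sum_i \lambda_i c_i = 0\) with all \(\lambda_i > 0\), and this forces
  \(c_i \in W\). Consequently, the closure of a line-free set \(K\) is finitely
  generated if and only if (i) holds or \((K/W^\perp)' = \emptyset\).
\end{rem}

The theorem has several consequences whose hypotheses do not mention cuts.

\begin{cor}
  \label{cor:geometric}
  Let \(K\) be a nonempty line-free closed convex set whose barrier cone is a
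  rational polyhedral cone.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If \(K\) has no rational asymptote, then \(K'\) is finitely generated.
  \item For almost every \(u \in \R^n\), the closure \((K + u)'\) is finitely
    generated.
  \item If \(K\) contains a rational point, then \((kK)'\) is finitely
    generated for all positive integers \(k\) if and only if \(K\) has no
    rational asymptote.
  \end{enumerate}
\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:closed}. If \(K + u\) has a rational
asymptote \(q + V\) with \(q\) rational, then \(q - u\) lies on the boundary of
the convex set \(K + V\), which is a null set. There are only countably many
pairs \((q, V)\), so (b) follows from (a). In (c), one direction is again (a).
For the other, let \(K\) have a rational asymptote, and choose \(k\) so that
both \(kK\) and one of its asymptotes contain an integer point. Then
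\((kK)' \neq \emptyset\). An integer point of \(\cl(kK + V)\) satisfies all CG
cuts of \(kK\) with normal in \(V^\perp\), so this asymptote is not cut off, and
Theorem~\ref{thm:closed} applies.
\end{proof}
\end{cor}

\begin{rem}
  If \(K\) is the sum of a compact convex set and a pointed rational polyhedral
  cone \(C\), then \(D = C^\circ\) and all the sets \(K + V\) are closed. So
  there are no asymptotes, and Corollary~\ref{cor:geometric}(a) recovers the
  finite generation theorem of \citet{Zhu} for such sums. The set
  \[
    K = \set{x \in \R^2 \mid x_1 > \theta_1,\
      (x_1 - \theta_1)(x_2 - \theta_2) \geq 1}
  \]
  is not such a sum (compare the examples in \citealp{Zhu}). Its barrier cone
  is the nonpositive quadrant, and its asymptotes are the lines
  \(x_i = \theta_i\). By Theorem~\ref{thm:closed}, its closure is a rational
  polyhedron exactly when neither \(\theta_1\) nor \(\theta_2\) is an integer.
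\end{rem}

\begin{rem}
  In general (iii) does not imply (ii). The set \(K_0\) of
  Remark~\ref{rem:homogeneity} has the cut \(x_3 \leq 0\), and its face
  \(\R_{\geq 0}^2 \times \set{0}\) is the convex hull of its integer points.
  Hence \(K_0'\) equals this face. But \(-e_2 \in C^\circ \setminus D\), so \(D\)
  is not closed and \(K_0'\) is not finitely generated. By
  Theorem~\ref{thm:closed}, a rational polyhedral closure can fail to be
  finitely generated only if it lies in the relative boundary of \(K\). We do
  not characterize when this happens.
\end{rem}

\end{document}
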